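\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tpi}{\widetilde\pi}

\title[Eulerian multiple zeta values by telescoping]{Eulerian multiple zeta values in positive characteristic by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Thakur's multiple zeta values for the ring $A$ of functions on a curve over $\Fq$ with no pole outside one rational point. Chung, Ngo Dac and Pellarin evaluated $\zeta_A(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1})$ for every such ring and deduced that these values are Eulerian. We give a short elementary proof of their theorem, with the same explicit constants. We first invert the additive polynomial whose roots are the elements of $A$ of degree less than $d$. We then drop the first $n$ terms of the inverse and find that the multiple sums telescope. Neither $L$-series in Tate algebras nor the Riemann--Roch theorem enters the argument.
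\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Classical multiple zeta values} ${}$\par

A multiple zeta value
\[ \zeta(n_1,\dots,n_r)=\sum_{k_1>\dots>k_r>0}k_1^{-n_1}\cdots k_r^{-n_r} \qquad (n_i\geq1,\ n_1\geq2) \]
is called \emph{Eulerian} when it is a rational multiple of $\pi^{n_1+\dots+n_r}$. The product formula for the sine supplies two families of examples. Expanding the product evaluates $\zeta(2,\dots,2)$, and taking its logarithmic derivative evaluates $\zeta(2n)$. Over function fields, the counterparts of these two computations produce a pair of mutually inverse operators. Our proof rests on this fact.

\subsection{Multiple zeta values in positive characteristic} ${}$\par

Fix a smooth, projective, geometrically connected curve $X$ over $\Fq$, with function field $K$, and a point $\infty\in X(\Fq)$. The role of $\mathbb Z$ is played by the \emph{base ring} $A=H^0(X\setminus\{\infty\},\mathcal O_X)$. For positive integers $s_1,\dots,s_r$, Thakur \cite{Tha04} defined
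\[ \zeta_A(s_1,\dots,s_r)=\sum_{\substack{a_1,\dots,a_r\in A\text{ monic}\\ \deg a_1>\dots>\deg a_r}}\frac1{a_1^{s_1}\cdots a_r^{s_r}}, \]
an element of the completion $K_\infty$. The role of $\pi$ is played by the period $\tpi$ of the standard sign-normalized rank one Drinfeld module $\phi$. The exponential and the logarithm
\[ \exp_\phi=\sum_{i\geq0}\epsilon_i\tau^i,\qquad \log_\phi=\sum_{i\geq0}\lambda_i\tau^i \]
have their coefficients in the Hilbert class field $H$ of $A$ (see \S\ref{Drinfeld}). One calls $\zeta_A(s_1,\dots,s_r)$ \emph{Eulerian} when its quotient by $\tpi^{s_1+\dots+s_r}$ is algebraic over $K$.

\subsection*{The genus 0 case}
For $A=\Fq[\theta]$, the values
\begin{equation}\label{family}
\zeta_A\big(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1}\big),\qquad n\geq1,\ k\geq0,
\end{equation}
of depth $k+1$, were shown to be Eulerian by Lara Rodr\'iguez and Thakur \cite{LRT14} in depth two and by Chen \cite{Che17} in every depth.

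\subsection*{The higher genus case}
Lara Rodr\'iguez and Thakur \cite{LRT20} conjectured that this family remains Eulerian for all base rings of class number one, and they proved five instances in positive genus. Chung, Ngo Dac and Pellarin \cite{CNP} then settled the question for all base rings. Theirs is the only proof in this generality that we know of.

\subsection{Main results} ${}$\par

We give a new proof of the main theorem of \cite{CNP}.

\begin{theorem}[{\cite[Theorem 3.6]{CNP}}]\label{main}
For every base ring $A$ and all integers $n\geq1$ and $k\geq0$, we have $\lambda_{n+k}\neq0$ and
\[ \zeta_A\big(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1}\big)=\alpha_{n,k}\,\zeta_A(q^{n+k}-1), \]
where
\[ \alpha_{n,k}=(-1)^k\lambda_{n+k}^{-1}\sum_{j=0}^k\lambda_{n+j}\,\epsilon_{k-j}^{q^{n+j}}\in H. \]
Moreover, all the values \eqref{family} are Eulerian.
\end{theorem}

The argument of \cite{CNP} has two parts. The first is a non-commutative factorization of the polynomial $\cE_d$ whose roots are the elements of $A$ of degree less than $d$. It settles the case $n=1$. The second and much longer part reaches general $n$ through Pellarin's $L$-series in Tate algebras \cite{Pel12}. The multiple zeta values are deformed into functions on the curve, and these are shown to be entire. An identity between twisted power sums is then proved by means of a vanishing lemma, the Riemann--Roch theorem and two nested inductions. It yields a recursion for the deformed values, which is solved and specialized.

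We dispense with the second part. Our ingredients are two classical facts on additive polynomials: $\cE_{d+1}$ is obtained from $\cE_d$ by composing with an operator of degree at most one, and the coefficients of the inverse $\cE_d^{-1}$ are power sums. Both are proved below in a few lines. The second fact is used in \cite{CNP} only in the limit $d\to\infty$. The new step is to use it for finite $d$ and to \emph{truncate} the inverse. This gives a telescoping sum (Theorem \ref{key}), and Theorem \ref{main} follows by reading off one coefficient.

The proof occupies \S\S\ref{finite}--\ref{limit}. It quotes only the standard properties of $\phi$ that are already needed to state the theorem. In \S\ref{applications} we recover the identity between twisted power sums as a by-product.

\section{Background}

\subsection{Notation}\label{notation}

Choose a uniformizer $\pi$ at $\infty$, so that $K_\infty=\Fq((\pi))$, and let $\CC_\infty$ be a completed algebraic closure of this field. A series $c\pi^{-d}+(\text{higher powers of }\pi)$ with $c\in\Fq^\times$ has \emph{degree} $d$, and it is \emph{monic} if $c=1$. We put $\deg 0=-\infty$. For $d\geq0$ we write
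\[ A(<d)=\{a\in A:\deg a<d\},\qquad A_{+,d}=\{a\in A: a\text{ monic},\ \deg a=d\}. \]
Functions without poles are constant, so $A(<0)=\{0\}$ and $A_{+,0}=\{1\}$. By considering leading coefficients we see that
\begin{equation}\label{flag}
A(<d+1)=\begin{cases} A(<d) & \text{if } A_{+,d}=\emptyset,\\ A(<d)\oplus\Fq b & \text{if } b\in A_{+,d}.\end{cases}
\end{equation}
In particular each $A(<d)$ is a finite $\Fq$-vector space.

For a field $F\supset\Fq$, the ring $F[[\tau]]$ consists of the formal series in $\tau$, multiplied according to the rule $\tau c=c^q\tau$. We identify $\sum c_i\tau^i$ with the $\Fq$-linear series $\sum c_iz^{q^i}$, so that multiplication becomes composition. The elements $1+c_1\tau+c_2\tau^2+\cdots$ form a group.

\subsection{Power sums}

For $d\geq0$ and positive integers $s,s_1,\dots,s_r$ we put
\[ S_d(s)=\sum_{a\in A_{+,d}}a^{-s},\qquad S_{<d}(s_1,\dots,s_r)=\sum_{i=0}^{d-1}S_i(s_1)\,S_{<i}(s_2,\dots,s_r), \]
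where $S_{<d}(\emptyset)=1$ and empty sums are zero. Then
\[ S_{<d}(s_1,\dots,s_r)^q=S_{<d}(qs_1,\dots,qs_r), \]
and $S_{<d}(s_1,\dots,s_r)$ tends to $\zeta_A(s_1,\dots,s_r)$ as $d\to\infty$.

\section{A telescoping formula}\label{finite}

\subsection{Auxiliary results}

For $d\geq0$, consider the Carlitz--Hayes polynomial
\[ \cE_d(z)=z\prod_{a\in A(<d)\setminus\{0\}}\Big(1-\frac za\Big)\in K[z]. \]
The first lemma goes back to Ore \cite{Ore33}. It also underlies the factorizations in \cite[Proposition 4.4.9]{Pel21} and \cite[\S3.2]{CNP}; see \cite{GrP25} for higher-dimensional versions.

\begin{lemma}\label{step}
For every $d\geq0$ the polynomial $\cE_d$ is $\Fq$-linear, and there is $c_d\in K$ such that $\cE_{d+1}=(1-c_d\tau)\,\cE_d$.
\end{lemma}

\begin{proof}
We have $\cE_0(z)=z$. Suppose that $\cE_d$ is $\Fq$-linear. If $A_{+,d}=\emptyset$, take $c_d=0$. Otherwise pick $b\in A_{+,d}$ and put $c_d=\cE_d(b)^{1-q}$. The $\Fq$-linear polynomial $\cE_d(z)-c_d\,\cE_d(z)^q$ vanishes on $A(<d)$ and at $b$, hence on $A(<d+1)$ by \eqref{flag}. Its degree is $\#A(<d+1)$ and its coefficient of $z$ is $1$, so it equals $\cE_{d+1}(z)$.
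\end{proof}

We may thus write $\cE_d=\sum_{k\geq0}e_{d,k}\tau^k$, with $e_{d,0}=1$. The second lemma is a form of Newton's identities. This link between the inverse and the logarithmic derivative of an $\Fq$-linear series goes back to Carlitz \cite{Car35}; see also \cite{LRT-log}.

\begin{lemma}\label{inverse}
For every $d\geq0$, the inverse of $\cE_d$ in $K[[\tau]]$ is
\[ \cL_d:=1+\sum_{m\geq1}S_{<d}(q^m-1)\,\tau^m. \]
\end{lemma}

\begin{proof}
Since $\cE_d'(z)=1$, logarithmic differentiation gives
\[ \frac z{\cE_d(z)}=\sum_{a\in A(<d)}\frac z{z-a}=\sum_{j\geq0}u_jz^j, \]
where $u_0=1$ and $u_j=-\sum_{a\in A(<d)\setminus\{0\}}a^{-j}$ for $j\geq1$. Note that $u_j^q=u_{qj}$. Grouping the $q-1$ nonzero scalar multiples of each monic element, we get $u_{q^m-1}=S_{<d}(q^m-1)$ for $m\geq1$. Hence, for all $m\geq 0$, the coefficient of $\tau^m$ in $\cE_d\cL_d$ is
\[ \sum_{k=0}^m e_{d,k}\,(u_{q^{m-k}-1})^{q^k}=\sum_{k=0}^m e_{d,k}\,u_{q^m-q^k}. \]
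This is the coefficient of $z^{q^m}$ in the ordinary product $\cE_d(z)\cdot\sum_j u_jz^j=z$. Therefore $\cE_d\cL_d=1$.
\end{proof}

\subsection{A key identity}

For $n\geq1$, let
\[ \cL_d^{[n]}:=\sum_{m\geq n}S_{<d}(q^m-1)\,\tau^m \]
be the series obtained from $\cL_d$ by dropping its terms of degree less than $n$ in $\tau$.

\begin{theorem}\label{key}
For all $n\geq1$ and $d\geq0$,
\begin{equation}\label{telescope}
\cL_d^{[n]}\,\cE_d=\sum_{i=0}^{d-1}S_i(q^n-1)\,\tau^n\,\cE_i.
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{step} and \ref{inverse} we have $\cL_{i+1}(1-c_i\tau)\cE_i=1$, that is,
\begin{equation}\label{Lstep}
\cL_{i+1}(1-c_i\tau)=\cL_i.
\end{equation}
We claim that
\[ \cL_{i+1}^{[n]}(1-c_i\tau)-\cL_i^{[n]}=S_i(q^n-1)\,\tau^n. \]
Visibly the left-hand side has no term of degree less than $n$. By \eqref{Lstep} it has no term of degree greater than $n$, because the dropped terms have degree at most $n$ even after multiplication by $1-c_i\tau$. Its coefficient of $\tau^n$ is $S_{<i+1}(q^n-1)-S_{<i}(q^n-1)=S_i(q^n-1)$. This proves the claim.

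Multiplying on the right by $\cE_i$, we obtain
\[ \cL_{i+1}^{[n]}\,\cE_{i+1}-\cL_i^{[n]}\,\cE_i=S_i(q^n-1)\,\tau^n\,\cE_i. \]
Now sum over $0\leq i<d$ and use $\cL_0^{[n]}=0$.
\end{proof}

\section{The Eulerian families}\label{limit}

\subsection{The standard Drinfeld module}\label{Drinfeld}

Let $H\subset K_\infty$ be the maximal unramified abelian extension of $K$ in which $\infty$ splits completely. We quote the following from the theory of Drinfeld and Hayes (see \cite[Chapters 4 and 7]{Gos96}). There is a unique sign-normalized rank one Drinfeld $A$-module $\phi$ whose period lattice is free, say equal to $\tpi A$ with $\tpi\in\CC_\infty^\times$. Its exponential
\[ \exp_\phi(z)=z\prod_{a\in A\setminus\{0\}}\Big(1-\frac z{\tpi a}\Big)=\sum_{i\geq0}\epsilon_iz^{q^i} \]
and the inverse series $\log_\phi=\sum_{i\geq0}\lambda_i\tau^i$ have their coefficients in $H$.

The polynomials $\cE_d(z)$ are the partial products of $\tpi^{-1}\exp_\phi(\tpi z)$, so $\cE_d$ tends to $\tpi^{-1}\exp_\phi\tpi$ coefficient by coefficient. Letting $d\to\infty$ in $\cE_d\cL_d=1$ shows that the limit of $\cL_d$ is $\tpi^{-1}\log_\phi\tpi$. In other words, for $k\geq0$ and $m\geq1$,
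\begin{equation}\label{limits}
\lim_{d\to\infty}e_{d,k}=\epsilon_k\,\tpi^{q^k-1},\qquad \zeta_A(q^m-1)=\lambda_m\,\tpi^{q^m-1}.
\end{equation}
Since $A_{+,0}=\{1\}$, we have $\zeta_A(q^m-1)\in1+\pi\Fq[[\pi]]$. Hence $\lambda_m\neq0$.

\subsection{Comparison of coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1$, the left-hand side of \eqref{telescope} is $(\cL_d-1)\cE_d=1-\cE_d$. Thus $e_{d,k}=-\sum_{i=0}^{d-1}S_i(q-1)\,e_{i,k-1}^q$ for $k\geq1$. By induction on $k$, for all $d,k\geq0$,
\begin{equation}\label{coefficients}
e_{d,k}=(-1)^kS_{<d}\big(q-1,(q-1)q,\dots,(q-1)q^{k-1}\big),
\end{equation}
where the tuple is empty if $k=0$.

Now let $n\geq1$ be arbitrary. The coefficient of $\tau^{n+k}$ on the right-hand side of \eqref{telescope} is $\sum_{i=0}^{d-1}S_i(q^n-1)\,e_{i,k}^{q^n}$. Inserting \eqref{coefficients} and comparing with the left-hand side, we find
\begin{equation}\label{finite level}
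S_{<d}\big(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1}\big)=(-1)^k\sum_{j=0}^kS_{<d}(q^{n+j}-1)\,e_{d,k-j}^{q^{n+j}}.
\end{equation}
Let $d\to\infty$ and apply \eqref{limits}. In each term the exponent of $\tpi$ is
\[ (q^{n+j}-1)+(q^{k-j}-1)q^{n+j}=q^{n+k}-1, \]
so that
\[ \zeta_A\big(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1}\big)=(-1)^k\Big(\sum_{j=0}^k\lambda_{n+j}\,\epsilon_{k-j}^{q^{n+j}}\Big)\tpi^{q^{n+k}-1}. \]
The sum in parentheses lies in $H$ and the entries of the tuple add up to $q^{n+k}-1$, so this value is Eulerian. Finally $\tpi^{q^{n+k}-1}=\lambda_{n+k}^{-1}\zeta_A(q^{n+k}-1)$ by \eqref{limits}, which gives the stated formula.
\end{proof}

\begin{remark}
Letting $d\to\infty$ in \eqref{coefficients} gives the other result announced in the introduction of \cite{CNP}, namely \cite[Theorem 3.4]{CNP}:
\[ \sum_{k\geq0}(-1)^k\zeta_A\big(q-1,\dots,(q-1)q^{k-1}\big)\,\tau^k=\tpi^{-1}\exp_\phi\tpi. \]
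\end{remark}

\begin{remark}
Formula \eqref{finite level} is a Frobenius-twisted analogue of the classical expansion $s_{(n,1^k)}=\sum_{j=0}^k(-1)^jh_{n+j}e_{k-j}$ of a hook Schur function in complete and elementary symmetric functions. The analogy between additive polynomials and symmetric functions is developed in Macdonald's seventh variation \cite{Mac92}; see also \cite{Gri26}. We use no result of that theory.
\end{remark}

\section{Applications}\label{applications}

\subsection{Class number one base rings}

If $A$ is a principal ideal domain, then $H=K$ and so $\alpha_{n,k}\in K$. This is the statement of \cite[Conjecture 3.1]{LRT20}. For the four such rings of positive genus, \cite[\S4]{CNP} converts the formula for $\alpha_{n,1}$ into the closed expressions predicted in \cite[Conjecture 3.3]{LRT20}. We do not repeat that computation.

\subsection{Twisted power sums}

The identity on which the proof in \cite{CNP} depends was not needed above. It too follows from \eqref{Lstep}.

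\begin{proposition}[{\cite[Theorem 2.4]{CNP}}]
For every $d\geq0$, the following equality holds in $A\otimes_{\Fq}K$:
\[ \sum_{a\in A_{+,d}}a\otimes a^{-q}=\sum_{i=0}^d\ \sum_{a\in A_{+,i}}a\otimes S_d(q-1)\,a^{-1}. \]
\end{proposition}

\begin{proof}
Take $i=d$ in \eqref{Lstep}. The coefficient of $\tau$ gives $c_d=S_d(q-1)$. For $n\geq1$, the coefficient of $\tau^{n+1}$ then gives
\begin{equation}\label{scalar}
S_d(q^{n+1}-1)=S_d(q-1)^{q^n}\,S_{<d+1}(q^n-1).
\end{equation}
This says that the two sides of the proposition have the same image under $a\otimes x\mapsto ax^{q^n}$. Write their difference as $\sum_{j=1}^rb_j\otimes x_j$, with $x_1,\dots,x_r\in K$ linearly independent over $\Fq$. Then $\sum_jb_jx_j^{q^n}=0$ for $1\leq n\leq r$. The Moore determinant $\det\big(x_j^{q^n}\big)_{1\leq j,n\leq r}$ of $\Fq$-linearly independent elements is nonzero \cite[\S1.3]{Gos96}, so every $b_j$ vanishes.
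\end{proof}

Relation \eqref{scalar} is a product formula for power sums of the kind studied by Thakur in \cite{Tha10}. In genus $0$, the relations between multiple zeta values that it yields are those of \cite[Theorem 4]{Tha09} and \cite[Theorem 5.1]{Che17}.

\end{document}
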